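\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setenumerate{label=\normalfont(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Splitting the double loop space of a Moore space]{A direct proof of the
refined Snaith splitting for Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelotte, Cohen and Luo showed that certain Snaith summands of the double loop
space of a mod $p^r$ Moore space stably split off a mod $p^{r+1}$ Moore space.
We give a direct proof which does not assume the higher torsion theorems of
Cohen, Moore and Neisendorfer. At odd primes, the inclusion and the retraction
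both come from one binomial identity. No spectral sequence is used, and neither
is the Jacobi identity for Samelson products, so the prime $3$ is covered by
the same induction as the others.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the splitting theorem of Amelotte, Cohen and
Luo \cite{ACL}. At odd primes it rests on two observations:
\begin{enumerate}[label=(\arabic*)]
\item the top cells of a Snaith summand of a double loop suspension are attached
according to the coproduct of a tensor algebra;
\item a family of endomorphisms of a free topological group acts on Samelson
products as a derivation, which can be prescribed freely on the generators.
\end{enumerate}
A single binomial identity (Lemma~\ref{binomial}) turns the first into a map
from the summand to a Moore space, and the second into a map in the opposite
direction.

Write $P^m(d)=S^{m-1}\cup_d e^m$. By Snaith \cite{S}, $\Omega^2P^{2n+1}(p^r)$ is
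stably the wedge of the spaces
\[ D_j=D_j(\Omega^2P^{2n+1}(p^r))
   =\mathcal C_2(j)_+\wedge_{\Sigma_j}P^{2n-1}(p^r)^{\wedge j},\qquad j\ge1, \]
where $\mathcal C_2$ is the little squares operad. The main theorem is the
following.

\begin{thm}[{\cite[Theorem 1.1]{ACL}}]\label{main}
Let $p$ be a prime, $r\ge1$ and $n>1$.
\begin{enumerate}
\item For $p$ odd and each $k\ge1$, there is a finite complex $X_{p^k}$ and a
stable equivalence $D_{p^k}\simeq P^{2np^k-2}(p^{r+1})\vee X_{p^k}$.
\item For $p=2$ and $r>1$, there is a homotopy equivalence
\[ D_2\simeq P^{4n-2}(2^{r+1})\vee\bigl(P^{4n-3}(2^r)\cup CP^{4n-2}(2)\bigr). \]
\item For $p=2$ and $r=1$, $D_2$ has the homotopy type of a complex with six
cells and is stably indecomposable.
\end{enumerate}
\end{thm}

The inclusion in (a) is constructed unstably, so we also recover the following
theorem, and with it the periodic families of \cite{ACL}
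(Corollary~\ref{families}).

\begin{thm}[{\cite[Theorem 1.2]{ACL}}]\label{factor}
Let $p$ be odd, $r,k\ge1$ and $n>1$. Up to homotopy, the stabilization map
$M\to QM$ factors through $\Omega^2P^{2n+1}(p^r)$ when
$M=P^{2np^k-2}(p^{r+1})$, and through $\Omega^2P^{2n}(p^r)$ when
$M=P^{(4n-2)p^k-2}(p^{r+1})$.
\end{thm}

The proof of Theorem~\ref{main}(a) in \cite{ACL} starts from the higher torsion
of Cohen, Moore and Neisendorfer. It uses their calculation of the Bockstein
spectral sequence of the loops on the fibre of the pinch map
\cite[Theorem 10.3]{CMN}, the extension of their work to the prime $3$
\cite{N1}, and Cohen's calculation of the homology of double loop suspensions
\cite{CLM}. As noted in \cite{ACL}, for $r>1$ one can instead start from
Neisendorfer's product decomposition of $\Omega^2P^{2n+1}(p^r)$ \cite{N2}. Our
proof of (a) uses none of these results. Its inputs are Snaith's theorem,
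Milgram's cell structure, Milnor's free group, the first three stable stems, and
elementary properties of Samelson products and Browder brackets.

Several ideas are borrowed. The elements $\tau_j$ and $\sigma$ below, the
binomial formula relating them, and the plan of realizing them by Samelson
products come from \cite{CMN}; see also \cite{N3}. The plan of mapping a Moore
space in and then projecting onto the top cells is that of \cite{ACL}, as is the
use of $Sq^2$ at the prime $2$. The shuffle relations carried by the top cells
of $D_j$ were studied by Huang and Wu \cite{HW}, and treating families of
self-maps as derivations is familiar from rational homotopy theory \cite{Su}.
What we add is the chain-level retraction of Proposition~\ref{out} and the
induction of Proposition~\ref{in}.

Throughout, $n>1$, $d=p^r$ and $X=P^{2n-1}(d)$.

\section{Chains on the stable summands $D_j$}

We begin with the identity that will be used twice.

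\begin{lem}\label{binomial}
Let $L$ be a graded abelian group with a bilinear, graded antisymmetric bracket.
Let $\beta$ and $\theta$ be additive operators on $L$, of degree $-1$ and of even
degree respectively. Suppose that $x\in L$ has odd degree and that
\[ \beta x=0,\qquad \beta\theta-\theta\beta=[x,-]. \]
Put $x_a=\theta^{a-1}x$. If $\theta[x_b,x_c]=[x_{b+1},x_c]+[x_b,x_{c+1}]$
whenever $b+c<a$, then
\[ 2\beta x_a=\sum_{b=1}^{a-1}\binom ab[x_b,x_{a-b}]. \]
\end{lem}

\begin{proof}
The case $a=1$ is a hypothesis. Since the $x_b$ have odd degree,
\[ 2\beta x_{a+1}=[x_1,x_a]+[x_a,x_1]+\theta(2\beta x_a). \]
The formula follows by induction and Pascal's rule.
\end{proof}

Let $T$ be the tensor algebra over $\Z$ on primitive generators $u$ and $v$ of
degrees $2n-1$ and $2n$. Let $\beta$ be the derivation with $\beta v=u$ and
$\beta u=0$. The \emph{weight} of a word is its number of letters. The iterated
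graded commutators
\[ \tau_a=\ad(v)^{a-1}(u) \]
are primitive. In the lexicographic order with $v>u$, the leading word of
$\tau_a$ is $v^{a-1}u$, with coefficient $1$.

\begin{lem}\label{algebra}
Let $j=p^k$ with $k\ge1$.
\begin{enumerate}
\item $\beta\tau_j=p\sigma$ for some $\sigma\in T$ with
$\sigma\not\equiv0\pmod p$.
\item If $w=\sum_a c_av^auv^{j-1-a}$ is primitive mod $p$, then
$w\equiv c_{j-1}\tau_j\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Lemma~\ref{binomial} with $x=u$ and $\theta=\ad(v)$ gives
$\beta\tau_j=\sum_{0<b<j}\binom jb\tau_b\tau_{j-b}$. Every coefficient is
divisible by $p$, and $\binom{j}{j/p}$ is not divisible by $p^2$. The products
$\tau_b\tau_{j-b}$ have distinct leading words, so they are linearly independent
mod $p$.

(b) Work mod $p$, and subtract $c_{j-1}\tau_j$ so that $c_{j-1}=0$. If $w\ne0$,
let $a<j-1$ be maximal with $c_a\neq0$. Then $v^au\otimes v^{j-1-a}$ has
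coefficient $c_a$ in the coproduct of $w$, a contradiction.
\end{proof}

Next we recall Milgram's cell structure \cite{Mg}; see also
\cite[Theorem 3.13]{BZ} and \cite[\S2.1]{HW}. The space $\mathcal C_2(j)$ is
equivariantly homotopy equivalent to a free $\Sigma_j$-complex whose
$(j-s)$-cells are the orderings of $\{1,\dots,j\}$ cut into $s$ nonempty blocks.
The codimension one faces of a cell are obtained by unshuffling one block into
two. Consequently $D_j$ is homotopy equivalent to a finite complex whose reduced
cellular chain complex $C_*$ is the weight $j$ part of the cobar construction on
$T$. We identify $D_j$ with this complex.

Explicitly, $C_*$ has a basis of symbols $(w_1|\cdots|w_s)$, where the $w_i$ are
nonempty words of total weight $j$. A symbol of \emph{length} $s$ containing $m$
letters $u$ has degree $2nj-s-m$. The boundary is
$\partial=\partial'+\partial''$ where, with the usual signs, $\partial'$ applies
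$d\beta$ to one block and $\partial''$ replaces one block by its reduced
coproduct. Thus $\partial'$ preserves length and is divisible by $d$, while
$\partial''$ raises length by one. We put
\[ N=2nj-2. \]
The cells of $D_j$ have dimensions between $2nj-2j$ and $N+1$. If $j=p^k$ with
$k\ge1$, then
\begin{equation}\label{boundary}
\partial(\tau_j)=\pm pd\,(\sigma),
\end{equation}
so $(\tau_j)$ defines a class in $H_N(D_j;\Z/p)$.

\begin{prop}\label{out}
Let $p$ be odd and $j=p^k$ with $k\ge1$. There is a map $f\colon D_j\to P^N(pd)$
which is nonzero on $(\tau_j)\in H_N(D_j;\Z/p)$.
\end{prop}

\begin{proof}
We claim that $(\sigma)$ has order exactly $pd$ in
$C_{N-1}/(\partial C_N+pd\,C_{N-1})$. Otherwise
$\partial c\equiv d(\sigma)\pmod{pd}$ for some $c\in C_N$. Let $(w)$ be the
length one part of $c$; each word in $w$ contains exactly one $u$. Comparing
terms of length two shows that $w$ is primitive mod $p$. Hence
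$\beta w\equiv0\pmod p$ by Lemma~\ref{algebra}. Comparing terms of length one
gives $\sigma\equiv\pm\beta w\pmod p$, which contradicts
Lemma~\ref{algebra}(a).

An element of order $pd$ in a $\Z/pd$-module generates a summand. So there is a
cochain $b\colon C_{N-1}\to\Z$ with $b\partial\equiv0$ and $b(\sigma)\equiv1$
modulo $pd$. Map the $(N-1)$-skeleton of $D_j$ to $S^{N-1}\subset P^N(pd)$ by
collapsing the $(N-2)$-skeleton and using the degrees given by $b$. This map
extends over the $N$-cells because $b\partial\equiv0$. It extends over the top
cell because $\pi_N(P^N(pd))=0$ for $p$ odd. By \eqref{boundary}, the resulting
chain map sends $(\tau_j)$ to $\pm b(\sigma)$ times the top cell of $P^N(pd)$.
\end{proof}

\section{The higher torsion of Cohen, Moore and Neisendorfer}

In this section $p$ is odd and $P^a=P^a(d)$. Let $e_a\in H_a(P^a;\Z/d)$ be the
class of the top cell. The \emph{Hurewicz image} of $g\colon P^s\to K$ is
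$g_*e_s$.

\begin{lem}\label{hurewicz}
\leavevmode
\begin{enumerate}
\item If $s\ge6$ and $K$ is $(s-3)$-connected, then the Hurewicz map
$[P^s,K]\to H_s(K;\Z/d)$ is an isomorphism.
\item Let $K=P^a\wedge P^b\wedge P^c$ and $s=a+b+c\ge8$. A map $P^s\to K$ with
zero Hurewicz image factors through the bottom cell $S^{s-3}$, and is null if
$p\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
All the groups are in the stable range. Part (a) holds because the stable stems
$1$ and $2$ have no odd torsion. For (b), apply (a) to $K/S^{s-3}$, and recall
that the $3$-stem is $\Z/24$.
\end{proof}

For $a+b\ge6$, let $\Delta\colon P^{a+b}\to P^a\wedge P^b$ be the map with
Hurewicz image $e_a\otimes e_b$. Let $\beta\colon P^{a-1}\to S^{a-1}\to P^a$ be
the pinch map followed by the inclusion, so that $\beta_*e_{a-1}$ is the
Bockstein of $e_a$. By Lemma~\ref{hurewicz}(a), $\Delta$ is graded cocommutative,
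and for $a+b\ge7$,
\begin{equation}\label{coleibniz}
\Delta\beta=(\beta\wedge1)\Delta+(-1)^a(1\wedge\beta)\Delta.
\end{equation}

As a model for $\Omega P^{2n+1}$ we take Milnor's free topological group $G$ on
the pointed space $P^{2n}$ \cite{Mn}. Let $\nu\colon P^{2n}\to G$ be the inclusion
of the generators. For maps $x\colon A\to G$ and $y\colon B\to G$, write
$\langle x,y\rangle\colon A\wedge B\to G$ for their commutator. It is bilinear
when $A$ and $B$ are suspensions.

Put $L_a=[P^a,G]$; this vanishes for $a=2$ because $G$ is $2$-connected. On
$L=\bigoplus L_a$ define
\[ [x,y]=\langle x,y\rangle\circ\Delta,\qquad \beta x=x\circ\beta,\qquad
   \mu=\beta\nu. \]
The bracket is bilinear and graded antisymmetric. Let
$h\colon L_a\to H_{a-1}(\Omega G;\Z/p)$ send $x$ to the mod $p$ Hurewicz image of
its adjoint $P^{a-1}\to\Omega G$.

Call $x\in L_a$ \emph{closed} if its restriction to the bottom cell is divisible
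by $p$ in $\pi_{a-1}(G)$. This is equivalent to $\beta x\in pL$. One implication
is immediate. For the other, restrict $\beta x$ along the map
$P^{a-1}(p)\to P^{a-1}$ of degree one on the top cell. The result is zero, since
$[P^{a-1}(p),G]$ has exponent $p$, and the cofibre sequence defining
$P^{a-1}(p)$ shows that $x$ is closed.

Now let $Z=P^m$ with $m\ge3$, and let $\phi\colon Z\wedge P^{2n}\to G$ be any map.
For $z\in Z$, let $\Phi_z$ be the endomorphism of $G$ with
$\Phi_z(\nu(y))=\phi(z,y)\,\nu(y)$ for $y\in P^{2n}$. Define
\[ \psi\colon Z\wedge G\to G,\qquad \psi(z,g)=\Phi_z(g)\,g^{-1}. \]
For $x\colon A\to G$, put $x'=\psi\circ(1\wedge x)\colon Z\wedge A\to G$. We obtain
an additive operator of degree $m$ on $L$,
\[ \theta_\phi x=x'\circ\Delta. \]

\begin{lem}\label{derivations}
The operators $\theta_\phi$ have the following properties.
\begin{enumerate}
\item $\theta_\phi$ is additive in $\phi$, and
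$\phi\mapsto(\theta_\phi\nu,\theta_\phi\mu)$ is an isomorphism
$[P^m\wedge P^{2n},G]\to L_{m+2n}\oplus L_{m+2n-1}$.
\item $[x,-]=\theta_{\langle x,\nu\rangle}$ for $x\in L$. If $m$ is even, then
$\beta\theta_\phi-\theta_\phi\beta=\theta_{\phi\circ(\beta\wedge1)}$.
\item $\theta_\phi$ preserves the kernel of $h$.
\item If $m$ is even, then
$\theta_\phi[x,y]-[\theta_\phi x,y]-[x,\theta_\phi y]$ vanishes for $p\ge5$. For
$p=3$ it lies in the kernel of $h$, and it lies in $pL$ if $x$ and $y$ are closed.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The construction of $\psi$ from $\phi$ is natural in the pointed space $Z$.
Naturality for the comultiplication $Z\to Z\vee Z$ gives additivity. The classes
$\theta_\phi\nu$ and $\theta_\phi\mu$ are the two components of the composite of
$\phi$ with
\[ (\Delta,(1\wedge\beta)\Delta)\colon P^{m+2n}\vee P^{m+2n-1}
   \longrightarrow P^m\wedge P^{2n}. \]
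This map is an isomorphism in homology, hence a homotopy equivalence.

(b) If $\phi=\langle x,\nu\rangle$, then $\Phi_z$ is conjugation by $x(z)$, which
gives the first formula. The second follows from \eqref{coleibniz} and naturality
in $Z$.

(c) For $x\in L_a$, the adjoint of $\theta_\phi x$ is, up to sign,
\[ P^{m+a-1}\xrightarrow{\ \Delta\ }Z\wedge P^{a-1}\longrightarrow
   Z\wedge\Omega G\longrightarrow\Omega G, \]
where the second map is induced by the adjoint of $x$ and the third by $\psi$.

(d) Regard $\Phi$ as a homomorphism from $G$ to the group of unbased maps
$Z\to G$. Then $\Phi x=x'+x$, where $x'$ takes values in the based maps and $x$
in the constant ones. Homomorphisms preserve commutators, so
\[ \langle x,y\rangle'+\langle x,y\rangle=\langle x'+x,\,y'+y\rangle. \]
Expand the right side by bilinearity. The term $\langle x',y'\rangle$ is null,
because it factors through the reduced diagonal of the suspension $Z$. For
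$x\in L_a$ and $y\in L_b$ we are left with the identity
\[ \langle x,y\rangle'=\langle x',y\rangle+\langle x,y'\rangle\circ\chi
   \quad\text{in }[Z\wedge P^a\wedge P^b,G], \]
where $\chi$ exchanges $Z$ and $P^a$. Precomposing with $(1\wedge\Delta)\Delta$
shows that the expression in (d) equals
$\langle x',y\rangle\circ\epsilon_1+\langle x,y'\rangle\circ\epsilon_2$, where
\[ \epsilon_1=(1\wedge\Delta)\Delta-(\Delta\wedge1)\Delta,\qquad
   \epsilon_2=\chi(1\wedge\Delta)\Delta-(1\wedge\Delta)\Delta. \]
Both maps have zero Hurewicz image, since $m$ is even. By
Lemma~\ref{hurewicz}(b) they are null for $p\ge5$.

For $p=3$ they factor through maps $P^s\to S^{s-3}$ to the bottom cell, where
$s=m+a+b\ge10$. Such maps are suspensions and have zero Hurewicz image, so both
terms lie in the kernel of $h$. If $y$ is closed, then by bilinearity the
restriction of $\langle x',y\rangle$ to the bottom cell is divisible by $p$.
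Hence so is the first term. Likewise the second term is divisible by $p$ if $x$
is closed.
\end{proof}

Let $t_a=\ad(\nu)^{a-1}(\mu)\in L_{2na-1}$.

\begin{prop}\label{in}
For $j=p^k$ with $k\ge0$, there is a closed class $x\in L_{2nj-1}$ with
$h(x)=h(t_j)$.
\end{prop}

\begin{proof}
For $k=0$ take $x=\mu$. Suppose that $x$ has been found for $j$. By
Lemma~\ref{derivations}(a), there is an operator $\theta=\theta_\phi$ of degree
$2nj$ with
\[ \theta\nu=0,\qquad\theta\mu=[\nu,x]. \]
We show that $\theta^{p-1}x$ is the required class for $pj$.

By Lemma~\ref{derivations}(a) and (b), the operator
$E=\beta\theta-\theta\beta-[x,-]$ is again of the form $\theta_{\phi'}$. Its
values on the generators are
\[ E\nu=-[\nu,x]-[x,\nu]=0,\qquad
   E\mu=\beta[\nu,x]-[x,\mu]=[\nu,\beta x]\in pL. \]
So $\phi'$ is divisible by $p$, and $E$ vanishes on $L/pL$.

We can therefore apply Lemma~\ref{binomial} to $L/pL$ with $a=p$. Its Leibniz
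hypothesis holds by Lemma~\ref{derivations}(d): for $p=3$ the only instance
needed is $\theta[x,x]$, and $x$ is closed. Since $p$ divides $\binom pb$ for
$0<b<p$, we get $\beta\theta^{p-1}x\in pL$. Thus $\theta^{p-1}x$ is closed.

Finally, work modulo the kernel of $h$, which both $\theta$ and $\ad(\nu)$
preserve. These two operators then commute, by Lemma~\ref{derivations}(d) and
$\theta\nu=0$. Hence
\[ \theta t_a\equiv\ad(\nu)^{a-1}\theta\mu=\ad(\nu)^ax\equiv t_{a+j}, \]
and so $\theta^{p-1}x\equiv\theta^{p-1}t_j\equiv t_{pj}$.
\end{proof}

\begin{rem}
For $p\ge5$ one can take $x=t_j$, by applying Lemma~\ref{binomial} once with
$\theta=\ad(\nu)$ and $a=j$. This is the argument of \cite{CMN}. For $d=3$ it
runs into the failure of the Jacobi identity. The induction avoids the problem
because, at each step, it needs the Leibniz rule mod $p$ only on one closed
class.
\end{rem}

\section{Splittings of $D_{p^k}$}

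Recall that $\Omega G\simeq\Omega^2\Sigma^2X$ is filtered, up to homotopy, by the
images $F_j$ of $\mathcal C_2(j)\times X^j$, with $F_j/F_{j-1}=D_j$. Snaith's
theorem provides stable maps $s_j\colon\Omega G\to D_j$ extending the quotient maps
$F_j\to D_j$. We write $\bar u=(u)$ and $\bar v=(v)$ for the mod $p$ homology
classes of the cells of $X=D_1$.

The Browder bracket $\lambda$ on $H_*(\Omega G;\Z/p)$ is defined by the
fundamental class of $\mathcal C_2(2)\simeq S^1$. We use its standard relation
with the Samelson product (cf.\ \cite[III.1]{CLM}):
\begin{equation}\label{browder}
h[x,y]=\pm\lambda(hx,hy).
\end{equation}
Indeed, for loops $\alpha,\gamma$ in $G$, the two halves of this circle act by the
two homotopies between the concatenations $\alpha*\gamma$ and $\gamma*\alpha$ given
by $(s,t)\mapsto\alpha(s)\gamma(t)$ and $(s,t)\mapsto\gamma(t)\alpha(s)$. Their
pointwise quotient is the commutator. So on primitive classes, such as $hx$ and
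$hy$, the bracket $\lambda$ is induced by the adjoint of the commutator.

\begin{lem}\label{match}
Let $p$ be odd and $j=p^k$ with $k\ge1$. Then $(s_j)_*h(t_j)$ is a nonzero
multiple of $(\tau_j)$ in $H_N(D_j;\Z/p)$.
\end{lem}

\begin{proof}
By \eqref{browder}, $h(t_j)$ is the image of a class
$\omega\otimes\bar v^{\otimes(j-1)}\otimes\bar u$ in the homology of
$\mathcal C_2(j)\times X^j$, where $\omega$ has degree $j-1$. Since $\omega$ is
carried by the top cells of Milgram's complex, $(s_j)_*h(t_j)$ is represented by a
mod $p$ cycle $(w)$ of length one. Then $w$ is primitive mod $p$, so it is a
multiple of $\tau_j$ by Lemma~\ref{algebra}(b).

The class $h(t_j)$ is nonzero, since its homology suspension is the commutator
$\pm\tau_j$ in $H_*(G;\Z/p)=T\otimes\Z/p$. The map
$H_N(F_j;\Z/p)\to H_N(D_j;\Z/p)$ is injective, since $D_a$ has dimension less than
$N$ for $a<j$. So the multiple is nonzero.
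\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $j=p^k$ and $M=P^N(pd)$, and take $x\colon P^{N+1}(d)\to G$ as in
Proposition~\ref{in}. The space $P^{N+1}(pd)$ is the homotopy pushout of
\[ S^N\xleftarrow{\ p\ }S^N\longrightarrow P^{N+1}(d). \]
Since $x$ is closed, it extends over this pushout. The adjoint of an extension is
a map
\[ \delta\colon M\longrightarrow\Omega G \]
which carries the top mod $p$ homology class to $h(x)=h(t_j)$.

The space $D_j$ is $(2nj-2j-1)$-connected, and $N\le2(2nj-2j-1)$ because $n>1$.
So the stable map $s_j\delta$ comes from a map $g\colon M\to D_j$. By
Lemma~\ref{match} and Proposition~\ref{out}, $fg\colon M\to M$ is nonzero on
$H_N(M;\Z/p)$. A cellular self-map of $M$ has the same degree on both cells, so
$fg$ is a homotopy equivalence. Hence $D_j$ is stably the wedge of $M$ and the
mapping cone of $g$, which is a finite complex.
\end{proof}

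\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Let $p=j=2$, so that $N=4n-2$. The complex $C_*$ has rank eight, and
\begin{align*}
\partial(vv)&=\pm2(v|v)\pm d(uv+vu), & \partial(vu-uv)&=\pm2d(uu),\\
\partial(uv)&=\pm(u|v)\pm(v|u)\pm d(uu), & \partial(v|u)&=\pm d(u|u).
\end{align*}
In the basis
\[ (vv);\quad \tfrac12\partial(vv),\ (vu-uv),\ (uv);\quad
   (uu),\ \partial(uv),\ (v|u);\quad (u|u), \]
it is a sum of four complexes of rank two. The nonzero reduced integral homology
groups of $D_2$ are therefore
\[ H_{N-2}=\Z/d,\qquad H_{N-1}=\Z/2d,\qquad H_N=\Z/2. \]
The homology decomposition \cite[Theorem 4H.3]{H} gives a model with six cells,
\[ D_2\simeq P^{N-1}(d)\cup_{\kappa_1}CP^{N-1}(2d)\cup_{\kappa_2}CP^N(2), \]
where $\kappa_1$ and $\kappa_2$ are zero in reduced integral homology.

In degrees $N$ and $N+1$, the mod $2$ homology has basis $\bar v^2=(v|v)$,
$\lambda(\bar v,\bar u)=(vu-uv)$ and $Q_1\bar v=(vv)$. The Cartan formulas and the
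Nishida relation \cite[III.1]{CLM} give
\begin{equation}\label{squares}
Sq^2_*(\bar v^2)=(Sq^1_*\bar v)^2,\qquad Sq^2_*\lambda(\bar v,\bar u)=0,\qquad
Sq^2_*Q_1\bar v=Q_1Sq^1_*\bar v.
\end{equation}

Suppose $r>1$. Then $Sq^1_*\bar v=0$, so $Sq^2$ vanishes on $D_2$. Let $m\ge4$, and
consider a homologically trivial map $P^m(2^a)\to P^m(2^b)$. It is null on the
bottom cell, so it is the pinch map followed by an element of
$\pi_m(P^m(2^b))=\Z/2$. This group is generated by $\eta$ on the bottom cell.
Hence the map is either null or detected by $Sq^2$ in its mapping cone.

The cone of $\kappa_1$ is a subcomplex of $D_2$ containing the bottom cell, so
$\kappa_1$ is null. For dimensional reasons, the map
$\kappa_2\colon P^N(2)\to P^{N-1}(d)\vee P^N(2d)$ is then the sum of its two
components. The cone of the second component is the quotient $D_2/P^{N-1}(d)$,
which contains the top cell, so that component is null as well. Thus $P^N(2d)$ is
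a wedge summand of $D_2$, with the complement stated in (b).

Suppose $r=1$, so that $Sq^1_*\bar v=\bar u$. In a stable splitting
$D_2\simeq A\vee B$, each of the three cyclic integral homology groups lies in one
summand. Say that $H_N$ lies in $A$. Then so does the top mod $2$ class
$Q_1\bar v$, and by \eqref{squares} so does $Q_1\bar u=(uu)$. The latter is the
reduction of a generator of $H_{N-1}$, so $H_{N-1}$ lies in $A$. It follows that
$H_N(B;\Z/2)=0$. Hence $\bar v^2$ lies in $A$, and so does
$Sq^2_*(\bar v^2)=\bar u^2$. Thus $H_{N-2}$ lies in $A$ too, and $B$ is stably
trivial. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{factor} and periodic families}

The deductions in this section are those of \cite{ACL}; we include them for
completeness.

\begin{proof}[Proof of Theorem~\ref{factor}]
The stable map $(fg)^{-1}fs_j$ is a left inverse of $\delta$. Its adjoint is a map
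$\Omega^2P^{2n+1}(d)\to QM$ whose composite with $\delta$ is the stabilization map.
For the second case, $\Omega P^{4n-1}(d)$ is a retract of $\Omega P^{2n}(d)$ by
\cite[Theorem 1.1]{CMN}, so we may apply the first case with $2n-1$ in place
of $n$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.3]{ACL}}]\label{families}
Let $p$ be odd, $r\ge1$, $n>1$ and $\ell=2(p-1)p^r$. If $k$ is large enough, then
for all $t\ge0$ the groups
\[ \pi_{2np^k-1+t\ell}(P^{2n+1}(p^r))\quad\text{and}\quad
   \pi_{(4n-2)p^k-1+t\ell}(P^{2n}(p^r)) \]
each have a summand $\Z/p^{r+1}$.
\end{cor}

\begin{proof}
Let $M$ be either Moore space in Theorem~\ref{factor}. There is a stable map
$\Sigma^\ell M\to M$ inducing an isomorphism in $K$-theory \cite{A,CK}, and for
large $k$ it exists unstably. Restrict its $t$-th iterate to the bottom cell. The
resulting class $\alpha\in\pi_*(M)$ is killed by $p^{r+1}$, and $K$-homology shows
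that its stable order is exactly $p^{r+1}$. Since $\pi_*(QM)$ is a
$\Z/p^{r+1}$-module, $\alpha$ generates a summand $\Z/p^{r+1}$ there. It therefore
does so in every group through which $\pi_*(M)\to\pi_*(QM)$ factors, and
Theorem~\ref{factor} applies.
\end{proof}

\end{document}
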